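# Polite Water-filling under Rate Constraints: Convergence on Every MIMO B-MAC Network and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider max-min rate optimization and sum power minimization in MIMO B-MAC interference networks. Liu, Liu, Xiang and Luo described the stationary points of these problems by polite water-filling and showed how to reach them when the interference graph has no directed cycle. We give an algorithm, made of water-filling and linear systems, that converges to such a point on every B-MAC network. Its iterates are feasible, the whole sequence converges, and a relative gap $\varepsilon$ is reached in $O(1/\varepsilon)$ iterations with an explicit constant. Below an explicit interference level, the limit is the global optimum. We also settle the convergence of the original iteration, Algorithm PR1: it converges for all channels if and only if no link both causes and suffers interference. Finally, global optimization is strongly NP-hard with only two links and one interference edge, and finding a stationary point to exponential accuracy is CLS-hard.

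## I. Introduction

### A. System Setup and Problem Statement

A B-MAC network consists of MIMO links whose Gaussian signals interfere with one another. Each interfering signal is either removed or regarded as noise. Every link has a target rate. The feasibility optimization problem (**FOP**) asks for the largest multiple of the targets that a given total power supports. The sum power minimization problem (**SPMP**) asks for the least total power that meets the targets. Both problems are non-convex.

### B. Related Works

Liu, Liu, Xiang and Luo showed that optimal inputs have a polite water-filling structure [1], [2]. By [1, Theorem 8], this structure together with tight constraints gives a stationary point, which is globally optimal if a certain weighted sum rate is concave. They proved convergence to a stationary point for iTree networks, whose interference graph is acyclic [1, Theorem 10], and for direct channels of rank one [1, Theorem 9]. For general networks they proposed Algorithm PR1, supported it by simulations, and left its convergence open.

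For weighted sum-rate maximization, iterative polite water-filling is known not to converge in all cases, and monotone alternatives are given in [3], [4]. They use fixed weights and do not impose rate constraints.

The closest general guarantee for rate constraints that we know is due to Razaviyayn, Hong and Luo [5]. Their max-min algorithm, which allows per-transmitter power limits, solves a coupled convex program in each iteration. Its distance to the set of Karush–Kuhn–Tucker (KKT) points of the beamformer formulation tends to zero. That theorem gives neither convergence of the sequence nor an iteration bound. Convergence to KKT points under SINR constraints is established in [6].

NP-hardness is known for MIMO networks with many links [5], [10], and for multicarrier power allocation with two users [9], where covariance matrices are restricted to be diagonal. These results do not cover two links with one-sided interference and unrestricted covariance matrices.

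Several of our ingredients are borrowed. The interference price matrix and the saddle-point argument in Lemma 1 come from [3], [4], [11]. One weighted mean-square error per user is balanced in [7], and scalar rate bounds that are linear in the interference are studied in [8]. Our step is modeled on the Frank–Wolfe method [12] and on conservative policy iteration [13].

### C. Contribution

- *Rate-SINR Conversion:* One scalar SINR per link is enough to preserve all rates, in place of one per stream as in [1, Theorem 4].
- *Convergence on All Networks:* Theorem 1, the main result, removes the iTree hypothesis of [1, Theorem 10]. It adds convergence of the whole sequence and an explicit iteration bound, for both problems.
- *Global Optimality:* Theorem 2 gives a sufficient condition that involves no concavity. Its threshold is sharp up to a constant factor.
- *Convergence of Algorithm PR1:* Theorem 3 identifies exactly the coupling matrices for which PR1 always converges. It can cycle even on an iTree network with three links.
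- *Limits:* Under standard complexity assumptions, Theorems 4 and 5 show that no efficient algorithm can replace "stationary" by "optimal", dispense with a feasible start for SPMP, or have a running time polynomial in $\log(1/\varepsilon)$.

Section II formulates the problems and Section III recalls polite water-filling. Section IV contains the algorithm and the theorems. Section V gives examples, and Section VI concludes. The longer proofs are in the Appendix.

## II. System Model and Problem Formulation

### A. Definition of the Achievable Rates

There are $L$ links, with white noise of unit variance. The channel from the transmitter of link $k$ to the receiver of link $l$ is $H_{l,k}$. We write $H_l=H_{l,l}\neq0$ and $N_l=\operatorname{Rank}H_l$.

The binary coupling matrix $\Phi$ has zero diagonal, and $\Phi_{l,k}=1$ when link $k$ remains as interference at link $l$. In that case the *interference graph* has the edge $k\to l$. Put $G_{l,k}=\Phi_{l,k}H_{l,k}$ and $g=\max_{l,k}\|G_{l,k}\|^2$, where $\|\cdot\|$ is the spectral norm.

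For tuples $X=(X_1,\dots,X_L)$ of Hermitian matrices, let $\langle X,Y\rangle=\sum_l\operatorname{Tr}(X_lY_l)$ and $P(X)=\sum_l\operatorname{Tr}X_l$. Let $\|X\|_1$ be the sum of the trace norms. We use the same notation for single matrices. Define the adjoint maps

$$(\mathcal AX)_l=\sum_kG_{l,k}X_kG_{l,k}^\dagger,\qquad(\mathcal A^*Y)_k=\sum_lG_{l,k}^\dagger Y_lG_{l,k}.$$

They preserve positive semidefiniteness, and

$$\|(\mathcal AX)_l\|\le g\|X\|_1,\qquad\|(\mathcal A^*Y)_l\|\le g\|Y\|_1.\tag1$$

Forward and reverse input covariances $\Sigma,\hat\Sigma\succeq0$ produce the interference-plus-noise covariances $\Omega=I+\mathcal A\Sigma$ and $\hat\Omega=I+\mathcal A^*\hat\Sigma$. With natural logarithms, put

$$R_l(X,W)=\log|W+H_lXH_l^\dagger|-\log|W|,$$

and define $\hat R_l$ in the same way with $H_l^\dagger$ in place of $H_l$. The rate of link $l$ is $\mathcal I_l(\Sigma)=R_l(\Sigma_l,\Omega_l)$.

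### B. Problem Formulation

For targets $r_l>0$, the two problems are

$$\textbf{FOP:}\quad\max_{\Sigma\succeq0}\ \min_l\ \mathcal I_l(\Sigma)/r_l\quad\text{s.t. }P(\Sigma)\le P_T,$$

$$\textbf{SPMP:}\quad\min_{\Sigma\succeq0}\ P(\Sigma)\quad\text{s.t. }\mathcal I_l(\Sigma)\ge r_l\ \text{ for all }l.$$

Their optimal values are $\alpha^*$ and $P^*$. Unless FOP is named, *feasible* means feasible for SPMP. Our bounds use the constant

$$C=8+\max_l\frac{2N_l}{1-e^{-r_l}}.\tag2$$

## III. Preliminaries

We drop the link index when only one link is involved.

### A. The Rate Function

The function $R(X,W)$ is concave in $X$, and it is convex and nonincreasing in $W\succ0$; see [14] for the convexity. It is unchanged when $X$ and $W$ are scaled together. Its gradient in $W$ is $-B(X,W)$, where

$$B(X,W)=W^{-1}-(W+HXH^\dagger)^{-1}\succeq0.$$

If $\lambda_i$ are the eigenvalues of $W^{-1}HXH^\dagger$, subadditivity of $x\mapsto1-e^{-x}$ gives

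$$\langle B(X,W),W\rangle=\sum_i\frac{\lambda_i}{1+\lambda_i}\ge1-e^{-R(X,W)}.\tag3$$

### B. Polite Water-filling

Given $W,\hat W\succ0$, take the thin singular value decomposition $W^{-1/2}H\hat W^{-1/2}=U\operatorname{diag}(\sqrt{\delta_i})V^\dagger$. Choose the level $\nu$ so that $\sum_i(\log\nu\delta_i)^+=r$, and put $D=\operatorname{diag}((\nu-1/\delta_i)^+)$. The *water-filling for* $(W,\hat W)$ consists of

$$S=\hat W^{-1/2}VDV^\dagger\hat W^{-1/2},\qquad\hat S=W^{-1/2}UDU^\dagger W^{-1/2},\qquad f=\operatorname{Tr}D.$$

These depend continuously on $(W,\hat W,r)$. By single-user water-filling, $S$ minimizes $\langle X,\hat W\rangle$ subject to $R(X,W)\ge r$, and $\hat S$ minimizes $\langle Y,W\rangle$ subject to $\hat R(Y,\hat W)\ge r$. Both minima equal $f$, and both constraints are tight.

Put $\Theta=\hat W-\nu H^\dagger(W+HSH^\dagger)^{-1}H$. Substitution gives

$$\hat S=\nu B(S,W),\qquad0\preceq\Theta\preceq\hat W,\qquad\Theta S=0.\tag4$$

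**Definition 1.** $\Sigma$ is a *polite water-filling (PWF) point* if there is a $\hat\Sigma$ such that, for every $l$, the pair $(\Sigma_l,\hat\Sigma_l)$ is the water-filling for $(\Omega_l,\hat\Omega_l)$.

By (4), a PWF point satisfies the KKT conditions of SPMP with multipliers $\nu_l$. For FOP, a PWF point means one for the targets $\alpha r_l$, for some $\alpha>0$, with $P(\Sigma)=P_T$. These are the optimality conditions of [1, Theorem 8].

### C. Algorithm PR1

Algorithm PR1 of [1] starts from $\Omega^{(0)}=I$ and any $\hat\Sigma^{(0)}\succeq0$. It iterates, link by link,

$$\Sigma^{(n)}=S(\Omega^{(n-1)},\hat\Omega^{(n-1)}),\qquad\hat\Sigma^{(n)}=\hat S(\Omega^{(n)},\hat\Omega^{(n-1)}).\tag5$$

Its fixed points are the PWF points.

## IV. Optimization Algorithms

We first reduce each link to a scalar and define a gap that vanishes exactly at PWF points. The algorithm and its analysis follow. The last two subsections treat PR1 and the complexity limits.

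### A. Rate-SINR Conversion

**Lemma 1.** Suppose $R(X,W)>0$, and let $Y=\mu B(X,W)$ with $\mu>0$.

1. For every $W'\succ0$, we have $R(tX,W')\ge R(X,W)$ with $t=\langle Y,W'\rangle/\langle Y,W\rangle$.
2. If $\hat W\succ0$ and $\langle X,\hat W\rangle\le\langle Y,W\rangle$, then $\hat R(Y,\hat W)\ge R(X,W)$.

Thus a link keeps its rate whenever its power keeps pace with the single number $\langle Y,W'\rangle$.

*Proof.* By convexity,
$$R(tX,W')=R(X,W'/t)\ge R(X,W)-\langle B(X,W),W'/t-W\rangle,$$
and the last term is zero. This proves 1).

For 2), whiten so that $W=I$. Take the thin decomposition $HX^{1/2}=U\Lambda^{1/2}V^\dagger$ with $\Lambda\succ0$, and put $T=X^{1/2}V$. Then $HT=U\Lambda^{1/2}$, $TT^\dagger\preceq X$ and $Y=\mu U\Lambda(I+\Lambda)^{-1}U^\dagger$.

Filtering the reverse output by $T^\dagger$ cannot increase the rate. With $N=T^\dagger\hat WT\succ0$, this gives
$$\hat R(Y,\hat W)\ge\log|N+\mu\Lambda^2(I+\Lambda)^{-1}|-\log|N|.$$
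The right side is convex in $N$. At $N_0=\mu\Lambda(I+\Lambda)^{-1}$ its value is $\log|I+\Lambda|=R(X,W)$ and its gradient is $-I/\mu$. Since $\operatorname{Tr}N\le\langle X,\hat W\rangle\le\operatorname{Tr}Y=\operatorname{Tr}N_0$, the claim follows. ∎

**Lemma 2.** Let $\Sigma$ be feasible and $B_l=B_l(\Sigma_l,\Omega_l)$. There is a unique $\mu\in\mathbb R^L$ for which $\hat\Sigma_l=\mu_lB_l$ satisfies

$$\langle\hat\Sigma_l,\Omega_l\rangle=\langle\Sigma_l,\hat\Omega_l\rangle=:w_l\qquad(l=1,\dots,L).\tag6$$

Moreover $\mu>0$, $P(\hat\Sigma)=P(\Sigma)$, and $\hat R_l(\hat\Sigma_l,\hat\Omega_l)\ge\mathcal I_l(\Sigma)$. We call $\hat\Sigma$ the *dual* of $\Sigma$.

*Proof.* The system (6) reads
$$\mu_l\langle B_l,\Omega_l\rangle-\sum_k\mu_k\langle B_k,G_{k,l}\Sigma_lG_{k,l}^\dagger\rangle=\operatorname{Tr}\Sigma_l.$$
Its matrix has nonpositive off-diagonal entries, and its $k$th column sums to $\operatorname{Tr}B_k>0$. It therefore has a nonnegative inverse, so $\mu>0$. Adding the equations gives $P(\hat\Sigma)=P(\Sigma)$. The rate inequality is Lemma 1, part 2). ∎

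### B. The Water-filling Gap

For $\hat W\succ0$, put $\|X\|_{\hat W}=\|\hat W^{1/2}X\hat W^{1/2}\|_1$, summed over links in the case of tuples. The next lemma, proved in Appendix A, says that an input of nearly minimal cost is close to the water-filling input.

**Lemma 3.** Let $S,f,\nu,\Theta$ belong to $(W,\hat W)$. If $X\succeq0$, $R(X,W)\ge r$ and $w=\langle X,\hat W\rangle$, then

$$w-f\ge\nu\,(R(X,W)-r)+\langle\Theta,X\rangle,\qquad\|X-S\|_{\hat W}^2\le C\,w\,(w-f).$$

The same holds for the reverse link.

**Definition 2.** Let $\Sigma$ be feasible with dual $\hat\Sigma$, and let $(S_l,\hat S_l,f_l)$ be the water-filling for $(\Omega_l,\hat\Omega_l)$. The *gap* of $\Sigma$ is $\Gamma=\sum_l(w_l-f_l)\ge0$.

Suppose $P=P(\Sigma)\le P_0$, and put
$$\kappa=1+gP_0.$$
By (1), $I\preceq\Omega_l,\hat\Omega_l\preceq\kappa I$, so $\sum_lw_l\le\kappa P$. Lemma 2 allows us to apply Lemma 3 in both directions. With the Cauchy–Schwarz inequality and the trivial bound $w_l+f_l\le2w_l$, we obtain

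$$\max\{\|S-\Sigma\|_{\hat\Omega},\ \|\hat S-\hat\Sigma\|_1\}\le\rho:=\min\{\sqrt{C\kappa P\Gamma},\ 2\kappa P\}.\tag7$$

Hence $\Gamma=0$ implies that $\Sigma$ is a PWF point. Conversely, at a PWF point the $\hat\Sigma$ of Definition 1 is the dual, by (4) and the uniqueness in Lemma 2, and so $\Gamma=0$.

### C. A Polite Water-filling based Algorithm for All B-MAC Networks

Replacing $\Sigma$ by $S$ changes the interference and may violate the targets. We instead mix the two and let each part follow its own scalar measure of interference. For $\eta\in(0,1]$, define $\Sigma^\eta$ and $\Omega^\eta=I+\mathcal A\Sigma^\eta$ by

$$\Sigma^\eta_l=(1-\eta)u_l\Sigma_l+\eta v_lS_l,\qquad u_l=\frac{\langle\hat\Sigma_l,\Omega^\eta_l\rangle}{w_l},\qquad v_l=\frac{\langle\hat S_l,\Omega^\eta_l\rangle}{f_l}.\tag8$$

This is a linear system in the $2L$ scalars $u_l,v_l$. We call $\eta$ *acceptable* if the system has a unique solution, the solution is positive, and $P(\Sigma^\eta)\le P(\Sigma)-\eta\Gamma/2$.

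> **Table I. Algorithm PD (Polite Descent)**
>
> For SPMP, start from a feasible $\Sigma$. For FOP, start from any $\Sigma$ with power $P_T$ and positive rates. Repeat the following.
>
> 1. (FOP only.) Set $\alpha=\min_l\mathcal I_l(\Sigma)/r_l$ and use the targets $\alpha r_l$.
> 2. Compute the dual $\hat\Sigma$ from (6).
> 3. Compute the water-filling for each $(\Omega_l,\hat\Omega_l)$, and the gap $\Gamma$. Stop if $\Gamma=0$.
> 4. Replace $\Sigma$ by $\Sigma^\eta$ for the first acceptable $\eta$ among $1,\frac12,\frac14,\dots$
> 5. (FOP only.) Scale $\Sigma$ to total power $P_T$.

**Lemma 4.** Let $\Sigma$ be feasible, with $P\le P_0$ and $\Gamma>0$.

1. If (8) has a positive solution, then $\Sigma^\eta$ is feasible and
$$P-P(\Sigma^\eta)=\eta\Gamma-\eta\langle\hat S-\hat\Sigma,\ \mathcal A(\Sigma^\eta-\Sigma)\rangle.\tag9$$
2. If $\eta g\rho\le1/(2\kappa)$, then (8) has a unique solution, the solution is positive, and $\|\Sigma^\eta-\Sigma\|_1\le2\kappa\eta\rho$.
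3. Every $\eta\le\eta_0:=\max\{1/(4C\kappa^3),\ \Gamma/(16\kappa^4P)\}$ is acceptable.

*Proof.* 1) By Lemma 1 and (4), both $u_l\Sigma_l$ and $v_lS_l$ achieve rate at least $r_l$ against $\Omega_l^\eta$. By concavity, so does their mixture.

Since $P(\hat\Sigma)=P$, adjointness gives $P-P(\Sigma^\eta)=\langle\hat\Sigma,\Omega^\eta\rangle-\langle\Sigma^\eta,\hat\Omega\rangle$. By (8),
$$\langle\Sigma^\eta,\hat\Omega\rangle=(1-\eta)\langle\hat\Sigma,\Omega^\eta\rangle+\eta\langle\hat S,\Omega^\eta\rangle.$$
So $P-P(\Sigma^\eta)=\eta\langle\hat\Sigma-\hat S,\Omega^\eta\rangle$. This is (9), because $\langle\hat\Sigma-\hat S,\Omega\rangle=\Gamma$.

2) Define the linear map
$$(\mathcal MW)_l=(1-\eta)\frac{\langle\hat\Sigma_l,W_l\rangle}{w_l}\Sigma_l+\eta\frac{\langle\hat S_l,W_l\rangle}{f_l}S_l.$$
It preserves positive semidefiniteness. The solutions of (8) correspond bijectively to those of $\Sigma^\eta=\mathcal M(I+\mathcal A\Sigma^\eta)$. For $X\succeq0$,
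$$\|\mathcal{MA}X\|_{\hat\Omega}=\langle X,\hat\Omega-I\rangle+\eta\langle\hat S-\hat\Sigma,\mathcal AX\rangle\le\Big(1-\frac1\kappa+\eta g\rho\Big)\|X\|_{\hat\Omega}\le\Big(1-\frac1{2\kappa}\Big)\|X\|_{\hat\Omega}.$$
The bound extends to Hermitian $X$ by splitting each $\hat\Omega_l^{1/2}X_l\hat\Omega_l^{1/2}$ into its positive and negative parts.

Hence $\Sigma^\eta=\sum_{j\ge0}(\mathcal{MA})^j\mathcal MI\succeq0$ is the unique solution, and $u,v>0$. Since $\mathcal M\Omega=\Sigma+\eta(S-\Sigma)$, the difference $E=\Sigma^\eta-\Sigma$ satisfies $E=\eta(S-\Sigma)+\mathcal{MA}E$. Therefore $\|E\|_1\le\|E\|_{\hat\Omega}\le2\kappa\eta\rho$.

3) Since $\Gamma\le\kappa P$, we have $\eta_0\le1/(4\kappa^3)$. Together with $\rho\le2\kappa P$ and $gP\le\kappa$, this shows that 2) applies. By (1) and (7), the inner product in (9) is at most
$$2\kappa\eta g\rho^2\le\eta\min\{2C\kappa^3\Gamma,\ 8\kappa^4P\}\le\Gamma/2.\qquad∎$$

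**Theorem 1.** Run Algorithm PD on any B-MAC network. Let $P_0$ be the initial power and $\kappa=1+gP_0$. Evaluate $C$ at the targets of the first iteration, and put

$$K(\varepsilon)=\min\Big\{\frac{16\,C\kappa^3}{\varepsilon},\ \frac{64\,\kappa^4}{\varepsilon^2}\Big\}.$$

1. Every iterate satisfies the constraints, and the objective improves strictly until the algorithm stops. Each iteration tries $O(\log(C\kappa))$ values of $\eta$.
2. The number of iterations with $\Gamma>\varepsilon P$ is at most
$$K(\varepsilon)\log\frac{P_0}{P^*}\quad\text{for SPMP},\qquad2\kappa\,(1+\alpha^*\max_lr_l)\,K(\varepsilon)\log\frac{\alpha^*}{\alpha_0}\quad\text{for FOP},$$
where $\alpha_0$ is the initial value of $\alpha$.
3. The whole sequence of iterates converges to a PWF point.

*Proof.* By Lemma 4, step 4 selects some $\eta\ge\eta_0/2$ and keeps the current targets satisfied. The fraction of power that it saves is

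$$\xi=1-\frac{P(\Sigma^\eta)}P\ge\frac{\eta_0\Gamma}{4P}\ge\frac{\Gamma}{16C\kappa^3P}.\tag{10}$$

When $\Gamma>\varepsilon P$, the first inequality gives $\xi\ge1/K(\varepsilon)$. This proves 1) and 2) for SPMP.

For FOP, the rate of link $l$ after step 5 is $R_l(\Sigma_l^\eta,\Omega_l^\eta-\xi I)$, and $\Omega^\eta_l-\xi I\preceq(1-\xi/\kappa)\Omega_l^\eta$. For $M\succeq0$ and $s\ge1$, expanding in the eigenvalues gives $|I+sM|-1\ge s(|I+M|-1)$. So the link $l$ that determines the next value $\alpha'$ satisfies
$$e^{\alpha'r_l}-1\ge(1+\xi/\kappa)(e^{\alpha r_l}-1).$$
The derivative of $\log(e^x-1)$ with respect to $\log x$ is at most $1+x$. Hence

$$\log\frac{\alpha'}{\alpha}\ge\frac{\xi}{2\kappa(1+\alpha^*\max_lr_l)}.\tag{11}$$

The targets only increase, so the initial $C$ remains valid. This proves 1) and 2) for FOP. Part 3) is proved in Appendix B. ∎

**Remark 1.** The number of links and the direct channels affect these bounds only through $P_0$, $C$ and the objective values. Each iteration uses one water-filling per link and linear systems of sizes $L$ and $2L$, all assumed to be solved exactly. Unlike PR1, the algorithm needs a network-wide exchange of scalars.

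### D. Optimality Analysis

**Theorem 2.** If a PWF point has power $P$ with $gP\le1/(3C)$, then it is the unique global optimum. This holds for SPMP, and for FOP with $C$ evaluated at the achieved rates. In particular, Algorithm PD converges to the global optimum whenever $gP_0\le1/(3C)$.

*Proof.* Let $\Sigma$ be the point, $\hat\Sigma$ its dual, and $\kappa=1+gP$. Let $\Sigma'$ meet the same targets with power at most $P$, and put $d=\|\Sigma'-\Sigma\|_1$. For both problems it suffices to show that $d=0$.

Let $\Omega'=I+\mathcal A\Sigma'$, and let $(S',\hat S',f')$ be the water-filling for $(\Omega',\hat\Omega)$. Put
$$a=\langle\Sigma',\hat\Omega\rangle-\sum_lf'_l,\qquad b=\langle\hat\Sigma,\Omega'\rangle-\sum_lf'_l.$$
Then $0\le a\le b$, because $a-b=P(\Sigma')-P$. Both inner products are at most $\kappa P$.

Lemma 3 gives $\|\hat\Sigma-\hat S'\|_1\le\sqrt{C\kappa Pb}$. The optimality of $\hat\Sigma$ for $(\Omega,\hat\Omega)$ gives $\langle\hat\Sigma-\hat S',\Omega\rangle\le0$. Therefore
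$$b\le\langle\hat\Sigma-\hat S',\Omega'-\Omega\rangle\le gd\sqrt{C\kappa Pb},$$
and so $b\le C\kappa Pg^2d^2$.

Let $X_l=t_l\Sigma_l$ with $t_l=\langle\hat\Sigma_l,\Omega_l'\rangle/w_l$, so that $|t_l-1|\le gd$. By Lemma 1, $X$ meets the targets against $\Omega'$. Also $\langle X,\hat\Omega\rangle=\langle\hat\Sigma,\Omega'\rangle$. Applying Lemma 3 to $\Sigma'$ and to $X$ yields
$$d\le\|\Sigma'-S'\|_1+\|S'-X\|_1+\|X-\Sigma\|_1\le2\sqrt{C\kappa Pb}+gPd\le(2C\kappa+1)\,gP\,d.$$
Since $C\ge10$ and $gP\le1/(3C)$, the last factor is less than one. ∎

Example 3 shows that $1/3$ cannot be replaced by any constant larger than $8$.

### E. Convergence of Algorithm PR1

**Theorem 3.** Fix the coupling matrix $\Phi$.

1. If no link has both an incoming and an outgoing edge, then PR1 converges to a PWF point for all channels, targets and initial points.
2. Otherwise there is a feasible instance, with at most two antennas per node, on which PR1 fails to converge from every $\hat\Sigma^{(0)}\succeq0$ in a neighborhood of $0$.

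*Proof.* 1) Let $X$ collect the $\Sigma_k$ of the links without incoming edges, and let $Y$ collect the $\hat\Sigma_l$ of the other links. The former always have $\Omega_k=I$, and the latter always have $\hat\Omega_l=I$. So (5) is alternating minimization of
$$F(X,Y)=P(X)+P(Y)+\langle Y,\mathcal AX\rangle$$
over the fixed convex semialgebraic sets $R_k(X_k,I)\ge r_k$ and $\hat R_l(Y_l,I)\ge r_l$.

We use [15, Theorem 2.9]. It implies that a bounded sequence converges under two conditions on a semialgebraic function that is continuous on its closed domain. Each step must decrease the function by at least a constant times the squared step length. Each new point must have a subgradient bounded by a constant times the step length.

Take the function to be $F$ plus the indicator of the constraint sets. From the first iterate on, $F$ is nonincreasing, so the sequence is bounded. Lemma 3 gives the decrease. The pair $(\mathcal A^*(Y^{(n+1)}-Y^{(n)}),\,0)$ is a subgradient at the new point. Hence $X^{(n)}$ and $Y^{(n)}$ converge. By continuity of water-filling, the remaining matrices converge too, and the limit is a fixed point of (5).

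2) The graph contains a path $k\to j\to i$, possibly with $i=k$. Set all other cross channels to zero and use Example 1 or Example 2. ∎

### F. Complexity Limits

With no interference edge, SPMP is solved by separate water-fillings. A single edge already makes it hard.

**Theorem 4.** Consider networks of two links with $n$ antennas per node and the single edge $2\to1$.

1. For some constant $b$, it is NP-hard to approximate $P^*$ within a factor $1+n^{-b}$. This holds even when the targets are polynomially bounded and the channel entries are ratios of polynomially bounded integers.
2. For the same networks, it is NP-hard to decide whether $\alpha^*\ge1$.

Moreover, for general networks it is NP-hard to decide whether SPMP is feasible, with no limit on the power.

The proof is in Appendix C. The next theorem, proved in Appendix D, concerns the class CLS $=$ PPAD $\cap$ PLS of search problems.

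**Theorem 5.** Suppose a network is given with rational channels and rational $e^{r_l}$, together with a feasible point of power $P_0\le1/g$ and an accuracy $\varepsilon$ in binary. It is CLS-hard to find a feasible point with $P\le P_0$ and $\Gamma\le\varepsilon P$. This holds with at most two antennas per node.

On these instances $\kappa\le2$, so Algorithm PD finds such a point within $1024\,\varepsilon^{-2}\log(P_0/P^*)$ iterations. A polynomial dependence on $1/\varepsilon$ is thus attainable, while a running time polynomial in $\log(1/\varepsilon)$ would solve all of CLS in polynomial time.

## V. Examples

In Examples 1 and 2, all targets are $\log2$. A scalar link with unit channel then has $S=\Omega$ and $\hat S=\hat\Omega$. Now take a link with $H=\operatorname{diag}(1,h)$, $\Omega=\operatorname{diag}(\omega,1)$ and $\hat\Omega=\operatorname{diag}(\hat\omega,1)$. Water-filling gives

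$$(S_{11},\hat S_{11})=\begin{cases}(\omega,\hat\omega)&\text{if }\omega\hat\omega\le1/(2h^2),\\(0,0)&\text{if }\omega\hat\omega\ge2/h^2.\end{cases}\tag{12}$$

**Example 1 (the iTree network $3\to2\to1$).** Let $H_2=1$, $H_1=H_3=\operatorname{diag}(1,1/5)$, $G_{2,3}=(3,0)$ and $G_{1,2}=(3,0)^T$. Every iTree instance is feasible. The thresholds in (12) are $12.5$ and $50$.

Let $x_n$ and $y_n$ be the $(1,1)$ entries of $\Sigma_3^{(n)}$ and $\hat\Sigma_1^{(n)}$, with $x_0=0$. By (5), for $n\ge1$, the product $\omega\hat\omega$ that determines $y_n$ is $10+81x_{n-1}$. The product that determines $x_{n+1}$ is $10+81y_{n-1}$.

For small $\hat\Sigma^{(0)}$, we get $x_1=x_2=1$. We also get $y_n=1-x_{n-1}$ for $n\ge1$, and $x_{n+1}=1-y_{n-1}$ for $n\ge2$. Hence $x_{n+3}=x_n$, and $x_1,x_2,\dots$ is the periodic sequence $1,1,0,1,1,0,\dots$

**Example 2 (two links that interfere with each other).** Let $H_2=1$, $H_1=\operatorname{diag}(1,1/20)$, $G_{2,1}=(3,0)$ and $G_{1,2}=(3,0)^T$. The instance is feasible, since link 1 can use its second antenna alone. The thresholds in (12) are $200$ and $800$.

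Let $x_n,y_n,\omega_n,\hat\omega_n$ be the $(1,1)$ entries of $\Sigma_1^{(n)},\hat\Sigma_1^{(n)},\Omega_1^{(n)},\hat\Omega_1^{(n)}$, with $x_0=0$. Then
$$\omega_{n+1}=10+81x_n,\qquad\hat\omega_{n+1}=10+81y_n.$$
The value $x_{n+1}$ is determined by $\omega_n\hat\omega_n$, and $y_{n+1}$ by $\omega_{n+1}\hat\omega_n$.

For small $\hat\Sigma^{(0)}$, we have $\omega_1,\hat\omega_1\in[10,11]$ and $x_1,y_1\ge1$. By induction, $\omega_n,\hat\omega_n\in[10,11]\cup[91,\infty)$ for $n\ge1$. So (12) always applies, and $x_n,y_n\in\{0\}\cup[10,11]$ for $n\ge2$.

Suppose $(x_n,y_n)$ converges. If the limit is nonzero, both products are eventually at least $8200$, which forces $x_n=y_n=0$. If the limit is zero, both products are eventually $100$, which forces $x_n=10$. Either case is a contradiction.

**Example 3 (sharpness of Theorem 2).** Let $H_1=H_2=I_2$, $G_{1,2}=tI_2$ and $G_{2,1}=0$. Give both links the target $r$, and put $p=e^{r/2}-1$.

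The inputs $\Sigma_2=pI$ and $\Sigma_1=p(1+t^2p)I$ form a PWF point of power $4p+2t^2p^2$. Placing the two links on different antennas costs only $4p+2p^2$. So the PWF point is not optimal when $t>1$. As $r\to0$ and $t\downarrow1$, we have $CgP\to8$.

## VI. Conclusion

Polite water-filling points can be computed on every B-MAC network by a feasible descent method with an explicit iteration bound. The undamped iteration PR1 is guaranteed to converge only when the interference graph has no two consecutive edges. Global optimality holds under weak interference and is NP-hard to attain in general.

We do not know whether the exponents of $\kappa$ and $1/\varepsilon$ in Theorem 1 are the best possible. Outside the range of Theorem 2, the limit is shown to be stationary but not to be a local optimum. Multiple power constraints are not treated.

## Appendix

### A. Proof of Lemma 3

Whiten so that $W=\hat W=I$. Put $J=H^\dagger(I+HSH^\dagger)^{-1}H$ and $T=(\nu J)^{1/2}=(I-\Theta)^{1/2}$. By (4), $0\preceq T\preceq I$ and $TS=S$.

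The matrix $Z=T(X-S)T=TXT-S$ has rank at most $N=\operatorname{Rank}H$. Let $z_i$ be its nonzero eigenvalues. Then $z_i>-\nu$, and
$$R(X,I)-r=\log|I+J(X-S)|=\sum_i\log(1+z_i/\nu),\qquad\sum_iz_i=w-f-\langle\Theta,X\rangle.$$
With $\psi(x)=x-\log(1+x)$, it follows that
$$w-f=\nu(R(X,I)-r)+\langle\Theta,X\rangle+a,\qquad a=\nu\sum_i\psi(z_i/\nu)\ge0.$$
This proves the first inequality.

For $x>-1$ we have $\psi(x)\ge x^2/(2+2|x|)$. The Cauchy–Schwarz inequality then gives $\|Z\|_1^2\le2a(N\nu+\|Z\|_1)$. Now $\|Z\|_1\le w+f\le2w$. By (3) and (4), $\nu\le f/(1-e^{-r})$. Hence $\|Z\|_1^2\le(C-4)wa$.

Next, $(I-T)^2\preceq I-T^2=\Theta$. With $\|\cdot\|_F$ the Frobenius norm,
$$\|X-TXT\|_1\le2\|(I-T)X^{1/2}\|_F\,\|X^{1/2}\|_F\le2\sqrt{w\langle\Theta,X\rangle}.$$
Adding the two estimates and applying Cauchy–Schwarz once more gives
$$\|X-S\|_1^2\le Cw\,(a+\langle\Theta,X\rangle)\le Cw\,(w-f).\qquad∎$$

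### B. Proof of Theorem 1, Part 3)

If the algorithm stops, there is nothing to prove, so assume it does not. Constants in this proof depend on the instance and the initial point, but not on the iteration number $n$.

*Decrease and step length.* Let $\phi_n$ be the $n$th value of $P$ for SPMP, and of $-\alpha$ for FOP. By (10) and (11),
$$\phi_n-\phi_{n+1}\ge c\,\Gamma_n\tag{13}$$
for some $c>0$. So $\phi_n$ decreases to a limit $\phi_\infty$, and $\Gamma_n\to0$. By (7), $\rho\to0$, so Lemma 4, part 2) eventually applies to every $\eta\le1$. The scaling in step 5 moves the point by $P-P(\Sigma^\eta)\le\|\Sigma^\eta-\Sigma\|_1$. Thus
$$\|\Sigma^{(n+1)}-\Sigma^{(n)}\|_1=O(\sqrt{\Gamma_n}).\tag{14}$$

*An analytic Lagrangian.* Write $\Sigma_l=V_lV_l^\dagger$ and introduce slack variables $s_l$. For SPMP, put
$$\mathcal L(V,s,\mu)=P(\Sigma)-\sum_l\mu_l(\mathcal I_l(\Sigma)-r_l-s_l^2).$$
For FOP, put
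$$\mathcal L(V,s,\mu,\alpha,\lambda)=-\alpha+\lambda\Big[P(\Sigma)-P_T-\sum_l\mu_l(\mathcal I_l(\Sigma)-\alpha r_l-s_l^2)\Big].$$
Both functions are real analytic everywhere.

Define a point $z_n$ from the $n$th iterate as follows. Take $V_l=\Sigma_l^{1/2}$, let $s_l^2$ be the excess of the rate over the current target, and take $\mu$ from Lemma 2. For FOP, also take the current $\alpha$ and $\lambda=1/\sum_l\mu_lr_l$. Then $\mathcal L(z_n)=\phi_n$, and the derivatives in $\mu$, $\alpha$ and $\lambda$ vanish at $z_n$.

The sequence $z_n$ is bounded. Indeed, $\mu_l=w_l/\langle B_l,\Omega_l\rangle$ is bounded by (3). For FOP, $\lambda$ is bounded because $\sum_l\mu_l\operatorname{Tr}B_l=P_T$ and $B_l\preceq I$.

*The gradient.* We have $\nu_l\ge\|H_l\|^{-2}$. Lemma 3 therefore gives $s_l^2=O(\Gamma_n)$, so the derivative in $s_l$ is $O(\sqrt{\Gamma_n})$.

By (4), $\nu_l=f_l/\langle B_l(S_l,\Omega_l),\Omega_l\rangle$. Comparing this with the formula for $\mu_l$, and using (3) and (7), we get $\mu_l-\nu_l=O(\sqrt{\Gamma_n})$. Apart from the factor $\lambda$ for FOP, the gradient in $V_l$ is
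$$2\big[\hat\Omega_l-\mu_lH_l^\dagger(\Omega_l+H_l\Sigma_lH_l^\dagger)^{-1}H_l\big]V_l=2\Theta_lV_l+O(\sqrt{\Gamma_n}).$$
By (4) and Lemma 3, $\|\Theta_lV_l\|_F^2\le\kappa\langle\Theta_l,\Sigma_l\rangle\le\kappa\Gamma_n$. Altogether, $\|\nabla\mathcal L(z_n)\|=O(\sqrt{\Gamma_n})$.

*Finite length.* The set of cluster points of $z_n$ is compact, and $\mathcal L=\phi_\infty$ on it. The Łojasiewicz inequality, in the uniform form of [16, Lemma 6], gives $\theta\in(0,1)$ such that $|\mathcal L-\phi_\infty|^\theta=O(\|\nabla\mathcal L\|)$ on a neighborhood of this set.

So $e_n=\phi_n-\phi_\infty>0$ satisfies $e_n^\theta=O(\sqrt{\Gamma_n})$ for large $n$. By concavity and (13), there is $c'>0$ such that, for large $n$,
$$e_n^{1-\theta}-e_{n+1}^{1-\theta}\ge(1-\theta)\,e_n^{-\theta}(e_n-e_{n+1})\ge c'\sqrt{\Gamma_n}.$$
Hence $\sum_n\sqrt{\Gamma_n}<\infty$, and by (14) the iterates converge. The gap is continuous in the point and the targets, so it vanishes at the limit. ∎

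### C. Proof of Theorem 4

We reduce from unweighted MAX CUT, which is NP-hard [17]. Let a graph on $m$ vertices have adjacency matrix $E_0$ and maximum cut $c$. Put $n=4m$ and $E=I_4\otimes E_0$.

Choose $\theta=n^{-a}$, $T=\theta^{-3}$ and $t=T^4$, where $a$ is a large integer constant. We write $\tilde O(x)$ for a quantity bounded by $x$ times a power of $n$ that does not depend on $a$.

*The network.* Let $M=(I+\theta E)^2$. Let $D$ be diagonal, with the entries
$$(j+1)^2,\quad(j+1)^{-2},\quad(m+j+1)^2,\quad(m+j+1)^{-2}$$
at the four copies of vertex $j$. The entries $d_i$ of $D$ lie in $[n^{-2},n^2]$ and differ pairwise by at least $n^{-4}$. Also $|D|=1$. Set
$$H_1=D^{-1/2}M^{1/2},\qquad H_2=M^{1/2}D^{-1/2},\qquad G_{1,2}=tD^{-1},\qquad r_1=r_2=r=\tfrac n2\log T.$$

Given $\Sigma_2$, the least power for link 1 is the value $f$ for $(\Omega_1,I)$. This is also the minimum of $\langle\hat\Sigma_1,\Omega_1\rangle$ on the reverse link. Substituting $\Sigma_2=D^{1/2}XD^{1/2}$ and $\hat\Sigma_1=D^{1/2}YD^{1/2}$, we obtain
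$$P^*=\min_{X,Y\succeq0}\big\{\operatorname{Tr}D(X+Y)+t^2\operatorname{Tr}(XY)\ :\ \log|I+MX|\ge r,\ \log|I+MY|\ge r\big\}.$$
Put $Q=nT|M|^{-1/n}$. We will show that
$$n\log(P^*/Q)=-16\theta^2c+\tilde O(\theta^3).\tag{15}$$

*An inequality for projections.* For an orthogonal projection $\Pi$ and $K\succ0$, put
$$K_\Pi=\Pi K\Pi+\Pi^\perp K\Pi^\perp,\qquad\iota_K(\Pi)=\log|K_\Pi|-\log|K|.$$
In the corresponding block form, $\iota_K=-\log|I-ZZ^\dagger|$ with $Z=K_{11}^{-1/2}K_{12}K_{22}^{-1/2}$. Therefore
$$\iota_M(\Pi)=4\theta^2\|\Pi E\Pi^\perp\|_F^2+\tilde O(\theta^3),$$
$$\iota_D(\Pi)\ge n^{-4}\|\Pi D\Pi^\perp\|_F^2=\tfrac12n^{-4}\sum_{i,j}(d_i-d_j)^2|\Pi_{ij}|^2\ge\tfrac12n^{-12}\sum_{i\ne j}|\Pi_{ij}|^2.$$
For a coordinate projection, $\|\Pi E\Pi^\perp\|_F^2$ is the size of a cut in four copies of the graph, so it is at most $4c$.

If $\iota_D(\Pi)\le\iota_M(\Pi)$, then the off-diagonal part of $\Pi$ is $\tilde O(\theta)$. Since $\Pi_{ii}(1-\Pi_{ii})=\sum_{j\neq i}|\Pi_{ij}|^2$, the projection $\Pi$ is then within $\tilde O(\theta)$ of a coordinate projection. In all cases, therefore,
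$$\iota_M(\Pi)-\iota_D(\Pi)\le16\theta^2c+\tilde O(\theta^3).\tag{16}$$

*Upper bound.* Let $\Pi$ select one side of a maximum cut in copies 1 and 2, and the other side in copies 3 and 4. It has rank $n/2$. Both diagonal blocks of $D$ have determinant $1$, and the two diagonal blocks of $M$ have equal determinants.

Put $\nu=T|M_\Pi|^{-1/n}$. Then $X=\nu D^{-1}\Pi$ and $Y=\nu D^{-1}\Pi^\perp$ satisfy the constraints, and $XY=0$. Their cost is $n\nu=Qe^{-\iota_M(\Pi)/n}$. This proves "$\le$" in (15), and it shows that $P^*=\tilde O(T)$.

*Lower bound.* Let $X,Y$ be optimal. Their traces are $\tilde O(T)$, and $\operatorname{Tr}(XY)=\tilde O(T/t^2)$. Let $\Pi$ project onto the eigenvectors of $X$ with eigenvalue at least $1/t$.

Then $\|X-\Pi X\Pi\|_1\le n/t$. Since $\Pi\preceq tX$, we also have $\operatorname{Tr}(\Pi Y)=\tilde O(T/t)$. Hence
$$\|Y-\Pi^\perp Y\Pi^\perp\|_1\le2\sqrt{\operatorname{Tr}(\Pi Y)\operatorname{Tr}Y}=\tilde O(1/T).$$
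The rates are $\|M\|$-Lipschitz in the trace norm. So $U=\Pi X\Pi+\Pi^\perp Y\Pi^\perp$ satisfies
$$\operatorname{Tr}(D_\Pi U)\le P^*+\tilde O(1/T),\qquad\log|I+M_\Pi U|\ge2r-\tilde O(1/T).$$
The arithmetic-geometric mean inequality gives
$$P^*+\tilde O(1)\ge\operatorname{Tr}D_\Pi(U+M_\Pi^{-1})\ge n\Big(\frac{|D_\Pi|\,|I+M_\Pi U|}{|M_\Pi|}\Big)^{1/n}\ge Q\exp\frac{\iota_D(\Pi)-\iota_M(\Pi)-\tilde O(1/T)}n.$$
With (16) and $1/T=\theta^3$, this proves (15).

*Consequences.* For large $a$, an approximation of $P^*$ within a factor $1+\theta^2/n$ determines $c$. This proves 1).

Given an integer $k$, choose the square $\bar P$ of a rational number with $|n\log(\bar P/Q)+16\theta^2(k-\frac12)|\le\theta^2$. Then $P^*<\bar P$ if $c\ge k$, and $P^*>\bar P$ otherwise. Taking $P_T=\bar P$ proves 2).

For the last statement, add two layers of scalar links with unit channels and targets $\log2$.

- The first layer has one link for each of the $2n$ original transmit antennas. It is interfered by that antenna with gain $1$.
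- The second layer has one link for each original receive antenna. It is interfered by every link of the first layer with power gain $1/\bar P$, and it interferes with that antenna with gain $1$.

If the original links use power $P$, the least possible noise level at their receivers is $2+(2n+P)/\bar P$. By scaling, the enlarged network is feasible exactly when some $P\ge0$ satisfies $P\ge P^*(2+(2n+P)/\bar P)$. This happens exactly when $P^*<\bar P$. ∎

### D. Proof of Theorem 5

A $\delta$-KKT point of a quadratic polynomial $F$ on $[0,1]^n$ is a point $x$ with $\partial_iF(x)\le\delta$ whenever $x_i>0$, and $\partial_iF(x)\ge-\delta$ whenever $x_i<1$. Finding one, with $\delta$ given in binary, is CLS-hard [18].

Introduce $2n$ *modes*, with $z_{(i,1)}=x_i$ and $z_{(i,2)}=1-x_i$. Homogenize $F$, add a large multiple of the constant $(\sum_sz_s)^2$, and rescale. We may then assume that
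$$F=\sum_{s,t}a_{st}z_sz_t,\qquad0<a_{st}\le1.$$
Let $\tau>0$ be small, and put $\beta=\tau^3$ and $\sigma_{st}=\tau\sqrt{a_{st}}$. Here $\tilde O$ hides a fixed power of $n$.

*The network.* All targets are $r=\log(1+\beta)$. Each variable $i$ has a two-antenna link with a diagonal direct channel, whose antennas are the modes $(i,1)$ and $(i,2)$. Mode $s$ has power gain
$$h_s^2=\Big(1+\sum_u\sigma_{us}\Big)\Big(1+\sum_t\sigma_{st}\Big).$$
Each ordered pair $(s,t)$ has a scalar link with unit channel. It is interfered by mode $s$ and it interferes with mode $t$, both with power gain $\sigma_{st}/\beta$. All $\Omega_l$ and $\hat\Omega_l$ are therefore diagonal.

Round the channel entries to rationals with relative error $\tau^3$; the estimates below absorb this error. The point $\Sigma_l=2\beta I$ is feasible, with $P_0=\tilde O(\beta)$ and $gP_0=\tilde O(\tau)\le1$. Take $\varepsilon=\beta^3$.

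*Decoding a solution.* Let $\Sigma$ be feasible with $P\le P_0$ and $\Gamma\le\varepsilon P$. Since $C=O(1/\beta)$, inequality (7) shows that $\Sigma-S$ and $\hat\Sigma-\hat S$ are $\tilde O(\beta\tau^3)$.

Let $\beta\zeta_s$ and $\beta\hat\zeta_s$ be the diagonal entries of $\Sigma$ and $\hat\Sigma$ on mode $s$. Both $\zeta_s$ and $\hat\zeta_s$ are $\tilde O(1)$. Up to $\tilde O(\beta\tau^3)$, the scalar link $(s,t)$ has forward power $\beta(1+\sigma_{st}\zeta_s)$ and reverse power $\beta(1+\sigma_{st}\hat\zeta_t)$. So the inverse equivalent gain of mode $s$ is
$$J_s=\frac{\Omega_{ss}\hat\Omega_{ss}}{h_s^2}=1+\tau^2\Big(\sum_ua_{us}\zeta_u+\sum_ta_{st}\hat\zeta_t\Big)+\tilde O(\tau^3).$$

Let $z_s$ be the fraction of the rate $r$ that water-filling assigns to mode $s$. Then $S_{ss}=(e^{rz_s}-1)\Omega_{ss}/h_s^2$, and likewise for $\hat S_{ss}$. Hence $\zeta_s$ and $\hat\zeta_s$ both equal $z_s+\tilde O(\tau)$, and
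$$J_s=1+\tau^2\frac{\partial F}{\partial z_s}(z)+\tilde O(\tau^3).$$

Suppose $z_s>0$, and let $s'$ be the other mode of the same link. The water level of that link satisfies $J_s<\nu\le(1+\beta)J_{s'}$. Therefore $\partial F/\partial z_s\le\partial F/\partial z_{s'}+\tilde O(\tau)$. This says that $x_i=z_{(i,1)}$ is a $\tilde O(\tau)$-KKT point.

Finally, take the numbers $\zeta_{(i,1)}$, rounding those below $\sqrt\tau$ to $0$ and those above $1-\sqrt\tau$ to $1$. The result is a $\tilde O(\sqrt\tau)$-KKT point. It is a $\delta$-KKT point for a choice of $\tau$ with polynomially many bits. ∎
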